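# Moriya's entropy inequalities, one Majorana operator at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moriya proved that weak monotonicity (MONO-SSA) and the triangle inequality for von Neumann entropy hold for even states of a CAR algebra and can fail for noneven states. We give a short, self-contained proof. The positive part follows from the identity

$$2(1+D)-(1+D)(1+B)(1+D)=(1-B)(1-D^2)$$

for anticommuting $B$ and $D$. It uses no purification, no Jordan–Wigner transformation and no prior entropy inequality. The same argument shows that an arbitrary state violates either inequality by at most $\log 2$. This bound is sharp and answers a question in Moriya's paper.

## 1. Results and previous work

For a finite set $I$ of sites, let $\mathcal A(I)\cong M_{2^{|I|}}(\mathbb C)$ be the CAR algebra generated by the $a_i$, $i\in I$. Let $\Theta$ be the automorphism $a_i\mapsto-a_i$. The even and odd parts of $x$ are $x_\pm=\frac12(x\pm\Theta x)$.

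For a state $\varphi$, put $\varphi^+=\frac12(\varphi+\varphi\Theta)$. The state is *even* if $\varphi=\varphi^+$. Its restriction to $\mathcal A(I)$ is $\varphi_I$, and $S$ is the von Neumann entropy. Throughout, $I,J,K$ are disjoint finite sets of sites, and juxtaposition denotes union.

The main result of [1], comprising its Theorems 5, 6 and 9 on finite regions, is the following.

**Theorem 1 (Moriya).**

**(a)** *Every even state $\varphi$ satisfies*

$$S(\varphi_I)+S(\varphi_J)\le S(\varphi_{IK})+S(\varphi_{JK}),\tag{1}$$

$$|S(\varphi_I)-S(\varphi_K)|\le S(\varphi_{IK}).\tag{2}$$

**(b)** *Both inequalities can fail for noneven states. Let $\omega$ be a pure state of $\mathcal A(K)$ orthogonal to $\omega\Theta$, let $\psi$ be a noneven state of $\mathcal A(I)$, and let $\chi$ be an even state of $\mathcal A(J)$. Then $\omega$, $\psi^+$ and $\chi$ have a joint extension for which, in both (1) and (2), the left side exceeds the right side by $S(\psi^+)-S(\psi)>0$.*

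### Known proofs

For tensor products, (2) is due to Araki and Lieb [2]. Inequality (1) is due to Lieb and Ruskai [3] and is equivalent to their strong subadditivity theorem (SSA). I know two routes to Theorem 1(a).

1. Moriya [1] constructs even purifications and proves that their complementary restrictions have the same nonzero spectrum. He then applies SSA for CAR systems [4], which rests on the monotonicity of relative entropy.

2. One can apply the Jordan–Wigner transformation in the order $I,K,J$. For an even state, the four entropies in (1) then agree with those of a spin chain, and the tensor-product theorem applies. I regard this reduction as folklore; its bipartite form appears in [5, proof of Theorem 1].

The second route still needs a proof of the tensor-product theorem. The simplest I know go through the inequality

$$\rho_{AB}\otimes\sigma_C^{-1}\le\rho_A\otimes\sigma_{BC}^{-1}$$

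of Lin, Kim and Hsieh [6]. They prove it by composing Stinespring isometries on auxiliary copies of $B$. Van Luijk, Stottmeister and Wilming [7] prove it using a purification and the construction behind Connes' spatial derivative.

For part (b), Moriya uses GNS representations, their commutants and results on state extension. His earlier example [8] violates (2) by $\log2$. In [1, Remark 4] he bounds the violation of (2) by $3\log2$ and leaves its maximal value open.

### What is new

The main contribution is the proof of Theorem 1(a) in Sections 2 and 3. From [6] I take the plan of proving an operator inequality and then taking logarithms. The new step is to move $K$ from one side of that inequality to the other **one Majorana operator at a time**, that is, half a site at a time. Each move is the identity in the abstract.

This single step replaces both the reduction to spins and the proof of the tensor-product inequality. No auxiliary space is introduced, and the whole calculation takes place in the given algebra. It also gives the following statement, which I have not found in the literature.

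**Theorem 2.** *Every state $\varphi$, even or not, satisfies*

$$S(\varphi_I)+S(\varphi^+_J)\le S(\varphi_{IK})+S(\varphi^+_{JK}).\tag{3}$$

*In particular, (1) holds whenever one of $\varphi_{IK}$ and $\varphi_{JK}$ is even. For every state, the left sides of (1) and (2) exceed the right sides by at most $\log2$. This value is attained whenever $I$ and $K$ are nonempty.*

Section 5 proves Theorem 1(b) by writing down the densities of Moriya's examples.

## 2. Notation and three elementary facts

We work in $\mathcal A=\mathcal A(IJK)$, with normalized trace $\tau$. We write $x>0$ for "positive and invertible".

Each site $j$ gives two Majorana operators, $a_j+a_j^*$ and $\mathrm i(a_j^*-a_j)$. Label all of these operators $\gamma_1,\gamma_2,\dots$. The CAR say exactly that they are pairwise anticommuting self-adjoint unitaries. The monomials $\gamma_{k_1}\cdots\gamma_{k_m}$ with $k_1<\dots<k_m$, including $1$, form an orthonormal basis of $\mathcal A$ for the inner product $\tau(x^*y)$.

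For a set $X$ of labels, let $\mathcal A(X)$ be the $*$-subalgebra spanned by the monomials with labels in $X$. Let $x_X$ be obtained from $x$ by deleting all other monomials. Then

$$\tau(x_Xz)=\tau(xz)\qquad(z\in\mathcal A(X)).$$

A set $I$ of sites is identified with its $2|I|$ labels; $|I|$ always counts sites.

**(F1)** *An even monomial commutes with $\gamma_k$ if it does not contain $\gamma_k$, and anticommutes with $\gamma_k$ if it does.* This follows by counting signs. In particular, even elements of $\mathcal A(Y)$ commute with $\mathcal A(X)$ when $X\cap Y=\emptyset$.

**(F2)** *If $x>0$, then $x_X>0$.* Changing the sign of one generator $\gamma_k$ preserves the relations, so it defines a $*$-automorphism $\theta_k$. The average $\frac12(x+\theta_kx)>0$ deletes the monomials containing $\gamma_k$. Repeat this for each $k\notin X$.

**(F3)** (Löwner) *If $0<x\le y$, then $\log x\le\log y$.* Inverting $y^{-1/2}xy^{-1/2}\le1$ gives $x^{-1}\ge y^{-1}$. The same applies to $x+t\le y+t$, so

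$$\log y-\log x=\int_0^\infty\big[(x+t)^{-1}-(y+t)^{-1}\big]\,dt\ge0.$$

The *density* of a state $\varphi$ is the element $\rho\ge0$ with $\varphi=\tau(\rho\,\cdot)$. The usual density matrix of $\varphi_I$ is $2^{-|I|}\rho_I$. Hence, when $\rho>0$,

$$S(\varphi_I)=|I|\log2-\varphi(\log\rho_I).\tag{4}$$

## 3. Proof of Theorem 1(a)

**Lemma.** *Let $\rho,\sigma>0$, with $\sigma$ even, and let $X$, $Y$, $\{k\}$ be disjoint sets of labels. Then*

$$\rho_{Xk}\,\sigma_Y^{-1}\le2\,\rho_X\,\sigma_{Yk}^{-1}.$$

By (F1) and (F2), each side is a product of two commuting positive invertible elements.

*Proof.* Write

$$\rho_{Xk}=a+b,\qquad\sigma_{Yk}=c+d,\qquad\text{where }a=\rho_X,\ c=\sigma_Y.$$

Every monomial of $b$ and of $d$ contains $\gamma_k$. Applying $\theta_k$ shows that $a\pm b>0$ and $c\pm d>0$. Thus the self-adjoint elements

$$B=a^{-1/2}\,b\,a^{-1/2},\qquad D=c^{-1/2}\,d\,c^{-1/2}$$

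have their spectra in $(-1,1)$.

By (F1), both $c$ and $d$ commute with $\mathcal A(X)$. Also, $c$ commutes with $\gamma_k$ and $d$ anticommutes with it. Since $a\in\mathcal A(X)$ and $b\in\gamma_k\mathcal A(X)$,

$$ac=ca,\qquad ad=da,\qquad bc=cb,\qquad bd=-db.$$

Therefore $BD=-DB$. Using $(1+D)B=B(1-D)$, we get

$$2(1+D)-(1+D)(1+B)(1+D)=(1-B)(1-D^2).$$

The right side is a product of commuting positive elements, so it is positive. Multiplying on the left and right by $(1+D)^{-1}$ gives

$$1+B\le2(1+D)^{-1}.$$

Multiplying on the left and right by the self-adjoint element $a^{1/2}c^{-1/2}$ gives $(a+b)c^{-1}\le2a(c+d)^{-1}$. ∎

*Proof of Theorem 1(a).* Let $\rho,\sigma$ be as in the Lemma. Let $K_t$ consist of the first $t$ labels of $K$, and put

$$T_t=\rho_{I\cup K_t}\,\sigma_{J\cup(K\setminus K_t)}^{-1}\qquad(0\le t\le2|K|).$$

The Lemma says that $T_{t+1}\le2T_t$. Hence

$$\rho_{IK}\,\sigma_J^{-1}\le4^{|K|}\,\rho_I\,\sigma_{JK}^{-1}.$$

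The factors on each side commute, so (F3) gives

$$\log\rho_{IK}-\log\rho_I+\log\sigma_{JK}-\log\sigma_J\le2|K|\log2.\tag{5}$$

Now let $\varphi$ be even, with density $\rho$. We may assume $\rho>0$, by replacing $\varphi$ with $(1-\varepsilon)\varphi+\varepsilon\tau$ and letting $\varepsilon\to0$. Take $\sigma=\rho$ and apply $\varphi$ to (5). By (4), the multiples of $\log2$ cancel, and what remains is (1).

Taking $J=\emptyset$ in (1) gives $S(\varphi_I)-S(\varphi_K)\le S(\varphi_{IK})$. Exchanging $I$ and $K$ gives the other half of (2). ∎

## 4. Arbitrary states: proof of Theorem 2

Let $\varphi$ be any state. As before, we may assume that its density $\rho$ is invertible. Take $\sigma=\rho_+>0$ in (5); this is the density of $\varphi^+$. The elements $\log\sigma_J$ and $\log\sigma_{JK}$ are even, so $\varphi$ and $\varphi^+$ agree on them. Applying $\varphi$ to (5) and using (4) gives (3).

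If $\varphi_{JK}$ is even, then (3) is (1). The case of even $\varphi_{IK}$ follows by exchanging $I$ and $J$.

For a set $R$ of sites, put $\delta(R)=S(\varphi_R^+)-S(\varphi_R)$. We need the standard bounds

$$0\le\delta(R)\le\log2,\qquad\text{with }\delta(R)>0\text{ if }\varphi_R\text{ is noneven}.\tag{6}$$

For the upper bound, assume again that $\rho>0$. Since $\rho_R\le\rho_R+\Theta\rho_R=2\sigma_R$, (F3) gives

$$\delta(R)=\varphi(\log\rho_R-\log\sigma_R)\le\log2.$$

The lower bound needs no invertibility. Let

$$v_R=\prod_{j\in R}(a_j^*a_j-a_ja_j^*).$$

This self-adjoint unitary is a scalar multiple of the product of all Majorana operators of $R$. By (F1), it implements $\Theta$ on $\mathcal A(R)$.

Let $W$ be the usual density matrix of $\varphi_R$. Then $W_+=\frac12(W+v_RWv_R)$ commutes with $v_R$. In a common orthonormal eigenbasis $(e_n)$, the eigenvalues of $W_+$ are $\langle e_n,We_n\rangle$. Jensen's inequality for the strictly concave function $\eta(t)=-t\log t$ gives

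$$S(\varphi_R^+)=\sum_n\eta(\langle e_n,We_n\rangle)\ge\sum_n\langle e_n,\eta(W)e_n\rangle=S(\varphi_R).$$

Equality forces every $e_n$ to be an eigenvector of $W$, and then $W=W_+$. This proves (6).

By (3) and (6),

$$S(\varphi_I)+S(\varphi_J)-S(\varphi_{IK})-S(\varphi_{JK})\le\delta(JK)-\delta(J)\le\log2.$$

Taking $J=\emptyset$, and then exchanging $I$ and $K$, gives the same bound for (2). Sharpness is shown at the end of the next section. ∎

## 5. The counterexamples: proof of Theorem 1(b)

Let $p\in\mathcal A(K)$, $r\in\mathcal A(I)$ and $s\in\mathcal A(J)$ be the densities of $\omega$, $\psi$ and $\chi$. Put $v=v_K$. Orthogonality of $\omega$ and $\omega\Theta$ means $p\,(vpv)=0$, so $pvp=0$. Since $p$ is a multiple of a projection, $\tau(pv)=0$.

We use the usual Klein twist

$$\kappa(y)=y_++v\,y_-\qquad(y\in\mathcal A(I)).$$

By (F1), $v$ commutes with $\mathcal A(I)$, so $\kappa$ is a unital $*$-homomorphism. For a label $l$ of $I$, both $v$ and $\gamma_l$ anticommute with every Majorana operator of $K$. Hence $\kappa(\gamma_l)=v\gamma_l$ commutes with $\mathcal A(K)$.

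The commuting matrix algebras $\mathcal A(K)$ and $\kappa(\mathcal A(I))$ generate $\mathcal A(IK)$, which is therefore their tensor product. Thus $p\,\kappa(r)$ is the density of $\omega\otimes\psi$, and this state has entropy $S(\psi)$ because $\omega$ is pure. The same argument applies to $J$ in place of $I$. As $s$ is even, it shows that $ps$ is the density of a state of $\mathcal A(JK)$ with entropy $S(\chi)$.

Define

$$\rho=p\,\kappa(r)\,s=p\,r_+\,s+(pv)\,r_-\,s.$$

This element is positive, because $s$ commutes with $\mathcal A(IK)$. In each of the two terms on the right, deleting the monomials that meet one of the regions replaces the factor from that region by its trace. These traces are

$$\tau(p)=\tau(r_+)=\tau(s)=1,\qquad\tau(pv)=\tau(r_-)=0.$$

So $\tau(\rho)=1$, and

$$\rho_K=p,\qquad\rho_I=r_+,\qquad\rho_J=s,\qquad\rho_{IK}=p\,\kappa(r),\qquad\rho_{JK}=ps.$$

The state $\varphi=\tau(\rho\,\cdot)$ therefore extends $\omega$, $\psi^+$ and $\chi$. Its entropies on these five regions are, in order,

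$$0,\qquad S(\psi^+),\qquad S(\chi),\qquad S(\psi),\qquad S(\chi).$$

Both (1) and (2) fail by exactly $S(\psi^+)-S(\psi)$, which is positive by (6). ∎

These are the states of [1, Theorem 9]. Indeed, $\varphi$ is the product extension of $\varphi_{IK}$ and $\chi$, and

$$\varphi(xy)=\omega(x)\psi(y_+)+\omega(xv)\psi(y_-)\qquad(x\in\mathcal A(K),\ y\in\mathcal A(I)).$$

This is the formula of [1, Proposition 8] with $u_1=v$. The other choice, $u_1=-v$, amounts to replacing $\psi$ by $\psi\Theta$.

**Existence and sharpness.** Let $I$ and $K$ be nonempty, and choose labels $k$ of $K$ and $l$ of $I$. Let $\omega$ be the vector state of a $+1$ eigenvector of $\gamma_k$ in $\mathbb C^{2^{|K|}}$. Then $\omega\Theta$ is the vector state of a $-1$ eigenvector, so the two are orthogonal.

Take $r=1+\gamma_l$ and $s=1$. Then $S(\psi)=(|I|-1)\log2$, while $r_+=1$ gives $S(\psi^+)=|I|\log2$. Both violations equal $\log2$, which completes the proof of Theorem 2.
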